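\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lnk}{\ell k}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\PML}{\mathcal{PML}}

\begin{document}
\title[Kauffman's conjecture in every genus]{Counterexamples to Kauffman's Conjecture in Every Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cochran and Davis found slice knots none of whose genus one Seifert surfaces carries a slice surgery curve. Their examples acquire a slice set of surgery curves after stabilization. We show that the genus needed for this is arbitrary. For every metabolic Seifert matrix of size $2g\geq 2$ and every $h\geq g$, we construct a ribbon knot whose unique minimal genus Seifert surface has that matrix, and for which the least genus of a Seifert surface with a slice set of surgery curves is exactly $h$. Below genus $h$ every set of surgery curves has a non-zero signature, so the result holds both smoothly and topologically. Alexander polynomial one is allowed, and the knots are hyperbolic unless $h=g+1$.
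\end{abstract}

\maketitle

\section{Introduction}

A link in $S^3$ is \textbf{slice} if its components bound disjoint smooth disks in $B^4$. It is \textbf{ribbon} if the disks can be chosen without local maxima, and \textbf{topologically slice} if they are only required to be locally flat. Let $F$ be a genus $g$ Seifert surface for a knot $K$. A \textbf{set of surgery curves} on $F$, also called a \textbf{derivative} \cite{CHL}, consists of $g$ disjoint, homologically independent circles $d_1,\dots,d_g\subset F$ with $\lnk(d_i,d_j^+)=0$ for all $i,j$. The Seifert matrix of $F$ is \textbf{metabolic} when such circles exist.

Levine proved that slice knots have metabolic Seifert matrices \cite{Le}. In the other direction, slice disks for a set of surgery curves can be used to surger $F$ to a slice disk for $K$, and ribbon disks yield a ribbon disk. Following \cite{CD1}, we call $F$ a \textbf{Levine surface} if some set of surgery curves on it is a slice link. Kauffman proposed that in genus one this accounts for all slice knots.

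\begin{conjecture}[{Kauffman \cite[p.~226]{Ka}}]\label{conj:K}
Every genus one Seifert surface for a slice knot is a Levine surface.
\end{conjecture}

The conjecture was supported by strong restrictions on the signatures of surgery curves; see \cite{GL,COT,CHL}. Cochran and Davis disproved it \cite{CD1}. They produced slice knots with a unique genus one Seifert surface, on which both surgery curves have non-zero signature function and Arf invariant. Their example has a Levine surface of higher genus, and they suggested the following replacement.

\begin{conjecture}[{Stable Kauffman Conjecture \cite[Section 7]{CD1}}]\label{conj:stable}
Every slice knot has a Levine surface.
\end{conjecture}

This holds for ribbon knots and is open in general \cite{PP,BZ}. Further genus one counterexamples to Conjecture~\ref{conj:K} were given by Park \cite{Pa}, who raised the question for higher genus, and by Davis, Park and Ray \cite{DPR}. Park and Powell found algebraically slice knots with no Levine surface, but did not decide whether they are slice \cite{PP}.

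Define the \textbf{Levine genus} $\ell(K)$ to be the least genus of a Levine surface for $K$, or $\infty$ if there is none. Clearly $\ell(K)\geq g(K)$. The theorem of Cochran and Davis gives slice knots with $g(K)=1$ and $\ell(K)\geq2$. We know of no earlier slice knot for which $\ell(K)-g(K)\geq 2$ has been established. We show that every finite value occurs, for every Seifert form. The signatures in the statement are defined in Section~\ref{sec:sig}; for a knot they amount to the Levine--Tristram signature function.

\begin{theorem}\label{thm:main}
Let $V$ be a metabolic Seifert matrix of size $2g\geq 2$, and let $h\geq g$. There is a ribbon knot $K$ with the following properties.
\begin{enumerate}
\item $K$ has genus $g$. Its minimal genus Seifert surface is unique up to isotopy and has Seifert matrix $V$.
\item Some Seifert surface for $K$ of genus $h$ carries a set of surgery curves that is a ribbon link.
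\item On every Seifert surface for $K$ of genus less than $h$, every set of surgery curves has a non-zero signature, and so is not topologically slice.
\item If $h\neq g+1$, then $K$ is hyperbolic.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:pairs}
The pairs $(g(K),\ell(K))$ realized by non-trivial ribbon knots are exactly the pairs of integers $(g,h)$ with $1\leq g\leq h$.
\end{corollary}

Three comments put the theorem in context.
\begin{itemize}
\item[a.] Taking $g=1$, we see that no fixed number of stabilizations repairs Conjecture~\ref{conj:K} or its signature version, even for hyperbolic ribbon knots.
\item[b.] The matrix $V$ may have Alexander polynomial one. All knots with this polynomial are topologically slice \cite{FQ}. Even among those that are ribbon and of genus one, the genus needed to find a topologically slice derivative is unbounded.
\item[c.] We do not settle Conjecture~\ref{conj:stable}. A slice knot with $\ell(K)=\infty$ would disprove the Slice-Ribbon Conjecture; see Section~\ref{sec:sr}.
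\end{itemize}

\section{Preliminaries}

We write $\nu(X)$ for a regular neighborhood of $X$, and $E(X)$ for the exterior of $X\subset S^3$. Surfaces are compact and orientable, and Seifert surfaces are connected. The reversed mirror image of $J$ is $-J$.

\subsection{Infection and ribbon moves}\label{sec:moves}

To \textbf{infect} a $3$-manifold along a circle $\eta$ by a knot $J$, replace $\nu(\eta)$ by $E(J)$, gluing the longitude of $J$ to the meridian of $\eta$. In $S^3$ we infect only along trivial links, and we glue the meridian of $J$ to the preferred longitude of $\eta$. The result is again $S^3$, and linking numbers are unchanged.

Suppose that the trivial link $\eta^+\cup\eta^-$ consists of the two edges of an annulus that misses a link $L$. Infecting along $\eta^+$ by $J$ and along $\eta^-$ by $-J$ has the same effect on $L$ as infecting along the core of the annulus by the ribbon knot $J\#-J$ \cite[Section 3]{CD1}. If $L$ is a trivial link, it therefore becomes a ribbon link.

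Let $G\subset S^3$ be a handlebody, written as a ball with $1$-handles. Choose a trivial link bounding disjoint disks that miss $G$, and band each of its components to the core of one $1$-handle. The trace is a concordance of that core without local maxima. Thickening gives an embedding $G\times[0,1]\to S^3\times[0,1]$, whose other end is a new embedding $G'$ of $G$. We call this a \textbf{ribbon move}. It has the following properties.
\begin{itemize}
\item A link that misses the disks and bands, and meets the $1$-handle in strands parallel to the core, changes by a ribbon concordance. In particular ribbon links remain ribbon, and linking numbers are preserved.
\item If $F\subset G$ is a Seifert surface with image $F'\subset G'$, then $E(F)$ and $E(F')$ are homology cobordant relative to the boundary, by Alexander duality.
\item The disks and bands can be isotoped off any given arc in the exterior of $G$.
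\end{itemize}

\subsection{Signatures}\label{sec:sig}

Let $Y$ be a closed oriented $3$-manifold, $\phi\in H^1(Y;\Z)$, and $\omega\in S^1$ a transcendental number. The pair $(Y,\phi)$ bounds a pair $(U,\phi)$. The character $\omega^\phi$ defines coefficients $\C_\omega$ on $U$ and a twisted signature $\sign_\omega U$. The usual signature defect
\[
\rho(Y,\phi;\omega)=\sign_\omega U-\sign U
\]
is independent of $U$, which may be smooth or topological. Let $M_L$ denote zero surgery on a link $L$. If $J$ is a knot and $\phi$ is a generator, then $\rho(M_J,\phi;\omega)$ is the Levine--Tristram signature $\sigma_J(\omega)$. The \textbf{signatures} of a set of surgery curves $L$ are the numbers $\rho(M_L,\phi;\omega)$, for all $\phi$ and all transcendental $\omega$.

The following facts are standard; compare \cite{Li,COT}.

\begin{lemma}\label{lem:rho}\
\begin{enumerate}
\item If $\phi$ extends over $U$, then $|\rho(\partial U,\phi;\omega)|\leq 2b_2(U)$. Moreover, $\rho$ is invariant under homology cobordism.
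\item Infection along $\eta$ by $J$ adds $\sigma_J(\omega^{\phi(\eta)})$ to $\rho$.
\item If $Y$ is connected and $\pi_1(Y)$ is generated by $r$ elements, then $\rho(Y,\phi;\cdot)$ is the restriction of a step function whose jumps are at most $2r$ in absolute value.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\omega$ is transcendental, Betti numbers over $\C_\omega$ equal those over $\Q(t)$. These are at most the ordinary Betti numbers, as one sees by specializing the chain complex at $t=1$. The same holds for pairs, so both signatures of a homology cobordism vanish.

(2) Choose $U_J$ with $\partial U_J=M_J$ and $H_1(M_J)\cong H_1(U_J)$. Glue it to $U$ by identifying the surgery solid torus with $\nu(\eta)$. The union bounds the infected manifold. The first homology of the solid torus, twisted or not, injects into that of $U_J$, so both intersection forms add.

(3) If $\phi=0$ then $\rho=0$. Otherwise we may reparametrize so that $\phi$ is onto, and choose $U$ with $\pi_1(U)=\Z$. The intersection form of $U$ is a hermitian matrix $A(t)$ over $\Z[t^{\pm1}]$. At any point $\omega_0\in S^1$, the signature of $A(\omega)$ jumps by at most twice the nullity of $A(\omega_0)$. That nullity is at most $\dim H_1(Y;\C_{\omega_0})\leq r$.
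\end{proof}

If $L$ is topologically slice, then every $\phi$ extends over the exterior of the slice disks, which has $b_2=0$. Thus all signatures of $L$ vanish.

\section{The basic idea: large jumps survive stabilization}\label{sec:idea}

Cochran and Davis alter a surgery curve by infecting with $J$ just above a Seifert surface and with $-J$ just below it \cite[Section 3]{CD1}. We use their device with $J$ a sum of many trefoils. The signature function of a surgery curve then has a very large jump at a single point.

A knotted tube can cancel this jump for some characters. We will see, however, that there are always characters that ignore the tubes, and for these the jump changes by a bounded amount. So a few tubes do not help. What does help is to tube the surface to a closed surface enclosing $E(J)$, because this carries $J$ over to the side where it cancels $-J$. In Section~\ref{sec:few} we arrange that the only closed surface of small genus that can do this has genus exactly $h-g$.

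We now fix notation. Let $R$ be a Seifert surface with Seifert form $V$, in disk-band form, with band cores $d_1,b_1,\dots,d_g,b_g$. Here $d_i$ meets $b_i$ once and the curves are otherwise disjoint. We choose the basis so that the $d_i$ are surgery curves and $\lnk(b_1,b_1^+)$ is even. The latter is possible because replacing $b_1$ by $b_1+d_1$ changes its self-linking by an odd number. We embed the bands so that $d_1\cup\dots\cup d_g$ is a trivial link and $b_1$ is unknotted. Let $\beta_j$ be a meridian of the band $b_j$.

Say that a Seifert surface \textbf{compresses to} a possibly disconnected surface $S$ if $S$ is obtained from it by isotopies, compressions, and deletions of spheres that bound balls missing the other components. These operations do not increase the total genus. Our main tool is the following.

\begin{theorem}\label{thm:tool}
Given $R$ and $h$, there is an integer $N\geq1$ with the following property. Let $J$ be the sum of $N$ right-handed trefoils, and let $R_1$ be obtained from $R$ by tying $J\#J$ into each band $b_j$. Let $\eta^+\cup\eta^-$ be a trivial link in $E(R_1)$ with
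\begin{equation}\label{eq:link}
\lnk(\eta^+,d_1)-\lnk(\eta^-,d_1)=\pm1.
\end{equation}
Let $F_0$ be obtained from $R_1$ by infecting along $\eta^+$ by $J$ and along $\eta^-$ by $-J$. Let $F$ be obtained from $F_0$ by ribbon moves on handlebodies containing the surface.

Suppose that a Seifert surface $F'$ for $\partial F$ has genus at most $h$ and compresses to the union of $F$ and $k\geq0$ parallel copies of $\partial\nu(F)$. Then every set of surgery curves on $F'$ has a non-zero signature.
\end{theorem}

\section{Proof of Theorem~\ref{thm:tool}}

Suppose that $L\subset F'$ is a set of surgery curves whose signatures all vanish. Let $S$ be the surface to which $F'$ compresses, placed in the interior of $\nu(F)$. Note that $k\leq h$. We cut a $4$-manifold open along a $3$-manifold, in the spirit of the cut open null-bordisms of \cite{CD2}. Our characters come from linking numbers rather than from the Alexander module, which may be zero.

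\begin{lemma}\label{lem:Y}
There are a closed connected $3$-manifold $Y$ and a subgroup $\Lambda\subset H_1(F)$ of rank at least $g$ such that:
\begin{enumerate}
\item $Y$ is the union of $E(F)$, of $k$ copies of $\partial\nu(F)\times[0,1]$, and of a connected manifold whose fundamental group is generated by $2h$ elements. These are glued along $2k+1$ connected surfaces.
\item For each $\xi\in\Lambda$, the class $\lnk(\cdot,\xi)\in H^1(E(F))$ extends to a class $\phi\in H^1(Y)$ with $|\rho(Y,\phi;\omega)|\leq 6h$ for all transcendental $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Form $W$ from $S^3\times[0,1]$ by attaching zero-framed $2$-handles along $L\times\{1\}$ and then a collar of $M_L$. The trace of the passage from $F'$ to $S$ is a $3$-manifold in $S^3\times[0,1]$ running from $S\times\{0\}$ to $F'\times\{1\}$. The surface framing of $L$ is zero, so we can attach to this trace the cores of the $2$-handles, thickened to dimension three. Call the result $\Theta$.

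Then $\Theta\cap\partial W=S$, and $\partial\Theta$ is the union of $S$ and a disk. Abstractly, $\Theta$ is a handlebody of genus $g(F')$ with $2$-handles and $3$-handles attached. Hence $\pi_1(\Theta)$ is generated by $h$ elements, however the tubes of $F'$ may be knotted.

Let $U$ be the exterior of $\Theta$ in $W$. Its boundary consists of $M_L$ and a manifold $Y$. The latter is the union of $E(S)$ and a boundary connected sum of two copies of $\Theta$. This proves (1). Since $H_3(W,U)\cong H^1(\Theta,S)$, we have
\[
b_2(U)\leq b_2(W)+b_1(\Theta,S)\leq h+(h+k)\leq 3h.
\]

Let $\Lambda_S$ be the kernel of $H_1(S)\to H_1(\Theta)$. Given $\zeta\in\Lambda_S$, choose a $2$-chain $z$ in $\Theta$ whose boundary represents $\zeta$. The linking matrix of $L$ is zero, so the map
\[
H_2(W)\cong H_2(W,S^3\times\{0\})\longrightarrow H_2(W,\partial W)
\]
is zero. Thus $z$ bounds a $3$-chain modulo $\partial W$. Intersection with that chain defines a class $\phi\in H^1(U)$ whose restriction to $E(S)$ is, with the right sign, $\lnk(\cdot,\zeta)$. Since the signatures of $L$ vanish, Lemma~\ref{lem:rho}(1) gives $|\rho(Y,\phi;\omega)|\leq 6h$.

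Let $\pi:S\to F$ be the restriction of the retraction $\nu(F)\to F$, and put $\Lambda=\pi_*\Lambda_S$. On $E(F)$ we have $\lnk(\cdot,\zeta)=\lnk(\cdot,\pi_*\zeta)$, which proves (2).

It remains to bound the rank, and we work over $\Q$. By duality, $\Lambda_S$ is a Lagrangian for the intersection form of $S$. The map $\pi$ is the identity on the boundary, so it has degree one. Its transfer $\pi^!:H_1(F)\to H_1(S)$ therefore preserves intersection numbers and satisfies $\pi^!x\cdot\zeta=x\cdot\pi_*\zeta$. If $x\in\Lambda^\perp$, then $\pi^!x\in\Lambda_S^\perp=\Lambda_S$. So $\Lambda^\perp$ is isotropic, and $\dim\Lambda\geq g$.
\end{proof}

Let $Y_R$ be obtained from $Y$ by replacing $E(F)$ with $E(R)$. By Lemma~\ref{lem:Y}(1), $\pi_1(Y_R)$ is generated by $r$ elements, where $r$ depends only on $R$ and $h$. We claim that any $N>6h+r$ works.

Take $\xi\in\Lambda$ and $\phi$ as in the lemma, and put
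\[
a_\pm=\lnk(\eta^\pm,\xi),\qquad a_j=\lnk(\beta_j,\xi).
\]
The manifold $Y$ is homology cobordant to the result of infecting $Y_R$ along each $\beta_j$ by $J\#J$, and then along $\eta^\pm$ by $\pm J$. Let $\sigma$ be the signature function of the trefoil. By Lemma~\ref{lem:rho}(1) and (2),
\begin{equation}\label{eq:jump}
\rho(Y,\phi;\omega)-\rho(Y_R,\phi;\omega)
=N\Big(\sigma(\omega^{a_+})-\sigma(\omega^{a_-})+2\sum_{j=1}^g\sigma(\omega^{a_j})\Big).
\end{equation}
By Lemmas~\ref{lem:Y}(2) and \ref{lem:rho}(3), every jump of the left side is at most $12h+2r<2N$.

Since $\sigma(1)=0$ and $\sigma(\omega^{-1})=\sigma(\omega)$, we can collect terms and write the right side as $N\sum_{a>0}n_a\sigma(\omega^a)$ with $n_a\in\Z$. We can choose $\xi$ so that some $n_a$ is non-zero, as follows.
\begin{itemize}
\item Suppose that some $\xi\in\Lambda$ is not in the span of the $d_i$. Then some $a_j$ is non-zero, and $n_{|a_j|}\geq 2-1>0$.
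\item Otherwise $\Lambda$ has finite index in that span, and we take $\xi$ to be a non-zero multiple of $d_1$. Then every $a_j$ is zero. By \eqref{eq:link}, $|a_+|\neq|a_-|$, so the larger of the two has coefficient $\pm1$.
\end{itemize}
Let $a$ be the largest index with $n_a\neq0$. The function $\sigma$ jumps only at $e^{\pm i\pi/3}$, and there by $\pm2$. At $e^{i\pi/3a}$ only the term with index $a$ jumps, so the right side of \eqref{eq:jump} jumps by at least $2N$. This contradiction proves Theorem~\ref{thm:tool}.\qed

\section{A Levine surface obtained by adding a torus}

We next choose $\eta^\pm$ so that $\partial F_0$ is a ribbon knot. The two push-offs of $b_1$ would be the natural choice, but they do not form a trivial link, because $b_1$ is knotted in $R_1$. We correct this with Kinoshita's theorem that any three knot types occur as the three cycles of some $\theta$-curve in $S^3$ \cite{Ki}.

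\begin{proposition}\label{prop:torus}
For any knot $J$, the link $\eta^+\cup\eta^-$ in Theorem~\ref{thm:tool} can be chosen so that the following holds. Let $T$ be the boundary of the copy of $E(J)$ that replaces $\nu(\eta^+)$. Joining $F_0$ to $T$ by a suitable tube gives a surface of genus $g+1$ that carries a ribbon set of surgery curves.
\end{proposition}

\begin{proof}
Give a tubular neighborhood of $b_1\subset R$ coordinates $(\theta,x,y)\in(\R/2\pi\Z)\times\R^2$. We arrange that $R$ meets it in
\[
\{y=0,\ |x|\leq\tfrac12\}\cup\{y=0,\ |\theta|\leq\tfrac12\},
\]
that $d_1$ meets it in the line $\theta=y=0$, and that the other $d_i$ miss it. Let $A$ be the annulus $\{x=0,\ |y|\leq1\}$, and let $\eta^\pm$ be its edges $y=\pm1$. The curve $d_1$ crosses $A$ once, which gives \eqref{eq:link}.

Let $T$ be the torus of radius $\frac14$ about $\eta^+$. Join $R$ to $T$ by a thin tube along the line $\theta=x=0$, and call the result $R^+$. We single out two curves on $R^+$.
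\begin{itemize}
\item The part of $A$ between $R$ and $T$ and outside the tube is a disk $D$. Let $d_0=\partial D$.
\item Let $d_1'$ be obtained from $d_1$ by a detour in the plane $\theta=0$, going up the tube, over the top of $T$, and down the other side of the tube.
\end{itemize}
Then $L^+=d_0\cup d_1'\cup d_2\cup\dots\cup d_g$ is a set of surgery curves on $R^+$. The components other than $d_0$ form a trivial link that misses $A$.

Next we move the band $b_1$ aside. Apply to $R^+$ and $D$, but not to $A$, the shear
\[
(\theta,x,y)\longmapsto(\theta,\ x+3u(\theta)v(y),\ y).
\]
Here $u$ is supported in $(1,5)$ and equals $1$ on $[2,4]$. The function $v$ vanishes for $|y|\geq\frac12$ and decreases strictly from $1$ to $0$ on $[0,\frac12]$. The shear is realized by an isotopy that fixes $\eta^\pm$.

Over $2\leq\theta\leq4$, the wall $x=2$ now separates $A\cup T$ from the band, and it meets $D$ in one interior arc. Slit the neighborhood along this wall. Over $[2,4]$ we then see two parallel solid cylinders, the first containing $A\cup T$ and the second containing the band. Sliding $d_0$ across the slit copy of $D$ takes it to a circle that runs along one cylinder and returns along the other. This isotopy misses $\eta^\pm$ and the other components of $L^+$, and the final circle misses $A$.

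Let $2m=\lnk(b_1,b_1^+)$. We re-embed the two cylinders, inside a ball that meets nothing else, along a framed two-strand string link with the following properties:
\begin{enumerate}
\item the first strand closes up to the unknot and has framing $-2m$;
\item the second strand closes up to $J\#J$ and has framing $0$;
\item the strands have linking number $-m$, and joining them to each other at both ends gives the unknot.
\end{enumerate}
To find this string link, take a $\theta$-curve whose cycles are $J\#J$ and two unknots, and delete a ball neighborhood of one edge of the knotted cycle. Full twists at one end then adjust the linking number without changing the three knot types. Finally, tie $J\#J$ into each of the bands $b_2,\dots,b_g$, which does not affect $A$ or $L^+$.

By (2), the surface $R$ has become $R_1$. By (1), the annulus $A$ is now unknotted and untwisted, so $\eta^+\cup\eta^-$ is a trivial link. By (3), the curve $d_0$ is isotopic to an unknot inside the ball, and its surface framing is $-2m+0-2(-m)=0$. So $L^+$ is still a set of surgery curves, and it is a trivial link. It can be isotoped off $A$ in the complement of $\eta^\pm$. By Section~\ref{sec:moves}, infection by $J$ and $-J$ turns it into a ribbon link.
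\end{proof}

\section{Examples with few incompressible surfaces}\label{sec:few}

To apply Theorem~\ref{thm:tool} we must know all the incompressible surfaces of small genus in the knot exterior. We gain this control by ribbon moves. Myers showed that Seifert surfaces can be made hyperbolic by a concordance \cite{My}; here we need to exclude surfaces of higher genus as well.

Fix an integer $c\geq0$. A compact orientable $3$-manifold is \textbf{$c$-small} if it is irreducible and every connected, properly embedded, incompressible surface with $\chi\geq-c$ is boundary-parallel. Disks count as incompressible and spheres do not.

\subsection{Handlebodies with small exterior}

A \textbf{meridian} of a compression body is an essential curve on its boundary that bounds a disk in it. The \textbf{distance} of a Heegaard splitting is the distance, in the curve complex, between the sets of meridians of the two sides. Scharlemann, extending work of Hartshorn, proved that a connected essential surface $S$ in a compact orientable $3$-manifold bounds the distance of every Heegaard splitting by $2-\chi(S)$ \cite[Theorem 3.1]{Sc}. Thus a manifold with a splitting of distance greater than $c+2$ is $c$-small.

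In the rest of this section, $Q$ is $S^3$ or a handlebody of positive genus in $S^3$. The next proof adapts the limiting argument of Kobayashi and Luo, as used in \cite{He,MMS}.

\begin{lemma}\label{lem:small}
Let $G$ be a handlebody of positive genus in the interior of $Q$. One can attach $1$-handles to $G$ inside $Q$ so that the resulting handlebody has $c$-small exterior in $Q$.
\end{lemma}

\begin{proof}
Choose a Heegaard splitting $C\cup_\Sigma C'$ of the exterior of $G$ with $\partial_-C=\partial G$ and $\partial_-C'=\partial Q$, and stabilize it twice. Let $\widehat C$ be a handlebody obtained from $C'$ by filling in $\partial Q$. The stabilizations give disjoint, non-isotopic meridians $\delta_0,\delta_1$ of $C$, each of which meets some meridian of $\widehat C$ once.

\emph{Step 1: a pseudo-Anosov map that extends over $C$.} If a curve $a$ meets $\delta_i$ once, then $\partial\nu(a\cup\delta_i)$ is a meridian of $C$. Let $\mathcal M_i$ be the set of meridians of this form. It is preserved by every homeomorphism supported off $\delta_i$. Iterating a pseudo-Anosov map of $\Sigma-\delta_i$, we find in the closure of $\mathcal M_i$ in $\PML(\Sigma)$ a minimal lamination $\lambda_i$ that fills $\Sigma-\delta_i$.

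A measured lamination having zero intersection with $\lambda_i$ is supported in $\lambda_i\cup\delta_i$. So none has zero intersection with both $\lambda_0$ and $\lambda_1$. By compactness of $\PML(\Sigma)$, some two meridians of $C$ fill $\Sigma$. The product $f$ of opposite Dehn twists about them is pseudo-Anosov \cite{Th2}, and it extends over $C$.

\emph{Step 2: moving its attracting lamination.} Any two curves that each meet a meridian once are related by a homeomorphism of $\widehat C$. So we may write $\widehat C=\Pi\times[0,1]$, where $\Pi$ is planar and $\delta_0$ is a non-peripheral curve in $\Pi\times\{1\}$. Cut $\Pi$ into hexagons by arcs. The products of these arcs with $[0,1]$ are disks whose boundaries form a pants decomposition of $\Sigma$.

Let $\mathcal O\subset\PML(\Sigma)$ be the open set on which, for each pair of pants, the intersection numbers with the three cuffs satisfy the strict triangle inequalities. A meridian of $\widehat C$ either misses all the cuffs or, by an outermost arc argument, contains an essential arc in some pair of pants with both ends on one cuff. Hence $\mathcal O$ contains no meridian of $\widehat C$.

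On the other hand, $\mathcal O$ contains the multicurve $\partial\Pi\times\{\frac12\}$ with any positive weights. Take a member of $\mathcal M_0$ close to $\lambda_0$, so that it crosses every component of this multicurve, and twist it many times along the multicurve. This gives a meridian of $C$ that lies in $\mathcal O$. Conjugate $f$ by a high power of the Dehn twist about that meridian. Then the attracting lamination $\lambda$ of $f$ lies in $\mathcal O$.

\emph{Step 3: large distance.} The distance from $f^k(\delta_0)$ to the set of meridians of $\widehat C$ is unbounded as $k\to\infty$. Otherwise, taking limits of paths of a fixed length, we would obtain laminations $\lambda=\mu_0,\mu_1,\dots,\mu_s$ with $i(\mu_j,\mu_{j+1})=0$ and $\mu_s\notin\mathcal O$. But $\lambda$ is filling and uniquely ergodic, so every $\mu_j$ equals $\lambda$, a contradiction.

Choose a non-separating meridian $\delta=f^k(\delta_0)$ of $C$ at distance more than $c+3$ from the meridians of $\widehat C$. Cut $G\cup C$ along a disk in $C$ bounded by $\delta$. The result is $G$ with $1$-handles attached. Its exterior has a Heegaard splitting whose sides are $C'$ and the compression body determined by the single curve $\delta$.

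Every meridian of the latter can be isotoped off $\delta$. Indeed, suppose not, and cut $\Sigma$ along $\delta$. An outermost arc would have both ends on one copy of $\delta$ and would cut off an annulus bounded by the other copy. The first copy would then carry more intersection points than the second, which is absurd. So the splitting has distance greater than $c+2$.
\end{proof}

\subsection{Small manifolds as barriers}

Let $X$ be connected and $c$-small, with a boundary component of genus at least two. By Thurston's hyperbolization theorem \cite{Th1}, applied to the double, $X$ has a finite volume hyperbolic metric in which the boundary tori are cusps and the rest of the boundary is totally geodesic. Fix $w>0$ such that the geodesic boundary has an embedded collar of width $w$.

Call an essential simple closed curve on $\partial X$ \textbf{short} if it lies on a torus, or if its geodesic length is at most $2\pi(c+1)/w$. A boundary component of genus at least two has only finitely many short curves up to isotopy. The area estimate below is of the kind used by Lackenby in \cite{La}.

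\begin{lemma}\label{lem:barrier}
Let $X$ be a disjoint union of such manifolds in the interior of a knot exterior $E$. Suppose that no short curve bounds a disk in the closure of $E-X$. Let $S\subset E$ be an incompressible surface each of whose components has $\chi\geq-c$. Then $S$ can be isotoped off $X$.
\end{lemma}

\begin{proof}
Isotope $S$, transverse to $\partial X$, so as to minimize the sum of $(2-\chi)^2$ over the components of $S\cap X$. This sum decreases under a compression of $S\cap X$, a boundary compression, or the removal of a component.

Since $S$ is incompressible and $E$ is irreducible, a compression of $S\cap X$ can be realized by an isotopy of $S$, after discarding some components. Boundary compressions and removals of boundary-parallel components are also realized by isotopies. So every component of $S\cap X$ is incompressible, boundary-incompressible and not boundary-parallel. In particular each has $\chi<-c$, and its boundary curves are essential in $\partial X$.

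Suppose that a component $S_0$ of $S$ meets $X$, and put $P=S_0\cap X$. Let $p$ be the number of disks among the pieces of $S_0$ outside $X$. Then $c<|\chi(P)|\leq c+p$, so $p\geq1$.

Homotope $P$ to a pleated surface whose boundary curves map to closed geodesics in $\partial X$ or to cusps. This gives $P$ a hyperbolic metric of area $2\pi|\chi(P)|$. An essential arc in $P$ with both ends on the geodesic boundary is essential in $X$, so it has length at least $2w$, where $w$ is the constant of the relevant component of $X$. The collars of width $w$ about the geodesic boundary curves of $P$ are therefore embedded and disjoint. The boundaries of the $p$ disks are not short, so each of their collars has area greater than $2\pi(c+1)$. Thus $p(c+1)<c+p$, which is impossible for $p\geq1$.
\end{proof}

\begin{proposition}\label{prop:move}
Let $G$ be a handlebody of genus at least two in the interior of $Q$. There are a ribbon move in $Q$ taking $G$ to $G'$, and a handlebody $H\subset Q$ obtained from $\nu(G')$ by attaching $1$-handles, such that:
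\begin{enumerate}
\item the exterior $X$ of $H$ in $Q$ is $c$-small;
\item no short curve on $\partial H$ bounds a disk in $H-G'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Form the boundary connected sum of $\nu(G)$ with a small unknotted solid torus, and let $o$ be the preferred longitude of that solid torus. Apply Lemma~\ref{lem:small} to the sum. We obtain $H=\nu(G)\,\natural\,H_0$ with $c$-small exterior $X$, where $\pi_1(H_0)$ is free on $o,x_1,\dots,x_s$. We will keep $H$ fixed and move $G$ inside it.

Put $o_0=o$ and $o_j=x_jox_j^{-1}$. These elements freely generate a subgroup $O$. The word $\gamma=o_0^2o_1^2\cdots o_s^2$ lies in no proper free factor of $O$, by Whitehead's criterion. Each $o_j$ is represented by a simple loop on $\partial H_0$ that is isotopic to $o$: follow an embedded arc over the handle $x_j$, go around $o$, and return along the arc.

Let $a$ and $a'$ be the generators of $\pi_1(G)$ given by two of its $1$-handles. Sliding one foot of the handle $a$ along these loops in succession gives, for each $k\geq1$, a homeomorphism of $H$ that sends $a$ to $a\gamma^k$ and fixes the other generators. Let $G_k$ be the image of $G$. Then $H$ is obtained from $\nu(G_k)$ by attaching $1$-handles.

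Each slide bands the core of $a$ to a copy of $o$, at its own depth in a collar of $\partial H_0$. These copies form a trivial link in a small ball that misses $G$. So $G_k$ is obtained from $G$ by a ribbon move.

It remains to show that a given essential curve on $\partial H$ bounds a disk in $H-G_k$ for at most one $k$. Since there are finitely many short curves, some $G'=G_k$ will then satisfy (2).

The disk in $H$ bounded by the curve is unique up to isotopy. It determines an action of $\pi_1(H)$ on a tree, with trivial edge stabilizers and no global fixed point. In particular, a non-trivial element fixes at most one vertex. If the disk can be chosen to miss $G_k$, then $\pi_1(G_k)$ fixes a vertex.

Suppose that this happens for two values $k\neq k'$. Both groups contain $a'$, so they fix the same vertex $v$. Then $\gamma^{k-k'}$ fixes $v$, and hence so do $\gamma$ and all of $\pi_1(G)$. The stabilizer of $v$ is a free factor of $\pi_1(H)$, so it meets $O$ in a free factor of $O$. That factor contains $\gamma$ and is therefore all of $O$. Now $o$ and $x_jox_j^{-1}$ both fix $v$, so $x_j$ fixes $v$. Thus $v$ is a global fixed point, a contradiction.
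\end{proof}

\subsection{Surfaces near a Seifert surface}

\begin{lemma}\label{lem:near}
Let $F$ be a Seifert surface of positive genus for $K$, and let $Z=\nu(F)\cap E(K)$, where $\nu(K)$ lies in the interior of $\nu(F)$. An incompressible Seifert surface in $Z$ is isotopic in $Z$ to $F$. A closed connected incompressible surface in $Z$ is parallel to $\partial\nu(F)$ or to $\partial E(K)$.
\end{lemma}

\begin{proof}
The manifold $Z$ is the union of $F\times[0,1]$ and a collar $T^2\times[0,1]$ of $\partial E(K)$, glued along the incompressible annulus $A_0=\partial F\times[0,1]$. Isotope the given surface to meet $A_0$ minimally. It then meets $A_0$ in core circles, its pieces are incompressible and are not disks, and no piece is an annulus parallel into $A_0$.

By Waldhausen's description of incompressible surfaces in products \cite[Proposition 3.1]{Wa}, the pieces in $F\times[0,1]$ are level copies of $F$. The pieces in $T^2\times[0,1]$ are annuli or level tori. Since $\partial F$ is connected, there are three possibilities. The surface is a level torus; or it is a spanning annulus together with one copy of $F$; or it is a boundary-parallel annulus together with two copies of $F$. In the last case the annulus is not parallel into $A_0$, so it goes the other way around the torus, and the surface is parallel to $\partial\nu(F)$.
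\end{proof}

\subsection{The examples}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $n=h-g$ and $c=2h$.

\emph{The starting surfaces.} If $n=0$, let $F_0=F_0^+=R$ and $B=\emptyset$.

If $n\geq1$, take $N$ and $J$ from Theorem~\ref{thm:tool}, and take $F_0$ and $T$ from Proposition~\ref{prop:torus}. Let $B$ be the copy of $E(J)$ bounded by $T$, with $n-1$ small unknotted $1$-handles attached away from the tube and the surgery curves. Since $J$ is non-trivial, $T$ bounds a solid torus on its other side, so $E(B)$ is a handlebody of genus $n$. Let $F_0^+$ be $F_0$ tubed to $\partial B$. Adding the belt circles of the small handles to the link of Proposition~\ref{prop:torus} gives a set of surgery curves on $F_0^+$.

In all cases $F_0^+$ has genus $h$ and carries a ribbon set of surgery curves.

\emph{Two ribbon moves.} If $n\geq2$, apply Proposition~\ref{prop:move} with $Q=S^3$ and $G=E(B)$. This re-embeds $E(B)$, and with it $F_0$ and $F_0^+$; we keep the same names for the images. The new $B$ is the union of a $c$-small manifold $X_1$ and a collar of $\partial B$ with $1$-handles attached. If $n\leq1$, omit this move and put $X_1=\emptyset$.

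Next apply Proposition~\ref{prop:move} with $Q=E(B)$ and $G=\nu(F_0)$, keeping the disks and bands away from the tube. Let $H$ be the resulting handlebody and $X_2$ its exterior in $Q$. Let $F$ and $F^+$ be the images of $F_0$ and $F_0^+$, and put $K=\partial F$.

The surface $F$ has Seifert matrix $V$. The surface $F^+$ has genus $h$ and carries a ribbon set of surgery curves. This proves (2) and shows that $K$ is ribbon.

\emph{Incompressible surfaces.} We check the hypothesis of Lemma~\ref{lem:barrier} for $X=X_1\cup X_2$. The closure of $E(K)-X$ consists of $H\cap E(K)$ and, if $n\geq1$, one more region.
\begin{itemize}
\item The surface $F$ is $\pi_1$-injective in $H$. So a curve on $\partial H$ that bounds a disk in $H-K$ also bounds one that misses $F$, by an innermost disk argument. Such a curve is not short.
\item If $n=1$, the other region is $E(J)$, whose boundary is incompressible.
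\item If $n\geq2$, the other region is a compression body. Its boundary component $\partial B$ is incompressible, and no short curve on $\partial X_1$ is a meridian.
\end{itemize}

Let $S\subset E(K)$ be an incompressible surface whose components are closed surfaces or Seifert surfaces, each of genus at most $h$. By Lemma~\ref{lem:barrier} we may isotope $S$ off $X$. By incompressibility we may then isotope it off the $1$-handles supplied by Proposition~\ref{prop:move}. Each component now lies in $Z=\nu(F)\cap E(K)$ or in $B$. Those in $Z$ are described by Lemma~\ref{lem:near}. Those in $B$ are closed and have genus at least $n$. This is clear for $n=1$, and for $n\geq2$ they lie in a collar of $\partial B$ and so are parallel to $\partial B$.

A minimal genus Seifert surface is incompressible, so it is isotopic to $F$. This proves (1).

If $n\neq1$, then every incompressible torus is parallel to $\partial E(K)$. A non-trivial slice knot is not a torus knot, so $K$ is hyperbolic \cite{Th1}. This proves (4).

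\emph{Surfaces of genus less than $h$.} Let $F'$ be a Seifert surface for $K$ of genus less than $h$. By (1), this forces $n\geq1$. Compress $F'$ as far as possible and delete spheres, obtaining an incompressible surface $S$. Position $S$ as above.

The component bounded by $K$ has genus $g$, so the closed components have total genus less than $n$. Hence none of them lies in $B$. None is parallel to $\partial E(K)$, because such a torus meets every Seifert surface. So all of them are parallel to $\partial\nu(F)$. The region inside the innermost one is another copy of $Z$, and there the remaining component is isotopic to $F$.

Thus $F'$ compresses to the union of $F$ and parallel copies of $\partial\nu(F)$. By Theorem~\ref{thm:tool}, every set of surgery curves on $F'$ has a non-zero signature. This proves (3).
\end{proof}

\section{The Levine genus and the Slice-Ribbon Conjecture}\label{sec:sr}

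\begin{proof}[Proof of Corollary~\ref{cor:pairs}]
Resolving the singularities of a ribbon disk in $S^3$ gives a Seifert surface with a set of surgery curves that is a trivial link \cite[Section 7]{CD1}. So $1\leq g(K)\leq\ell(K)<\infty$ for every non-trivial ribbon knot. Theorem~\ref{thm:main} realizes all such pairs.
\end{proof}

The same proof applies if $\ell$ is defined using ribbon links, topologically slice links, or links with vanishing signatures. For the knots of Theorem~\ref{thm:main}, all four definitions give the value $h$.

For slice knots, the only value not decided by Theorem~\ref{thm:main} is $\ell(K)=\infty$, and a slice knot with this value could not be ribbon. Our method does not reach it, because the knot $J$ grows with $h$. The theorem does show that a proof of Conjecture~\ref{conj:stable} cannot bound the genus of the Levine surface in terms of the Seifert matrix of a minimal genus surface. We also leave open whether the examples with $h=g+1$ can always be chosen hyperbolic.

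\end{document}
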